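\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Bez}{\mathsf{B}}
\newcommand{\Sol}{\mathsf{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\mult}{mult}

\begin{document}
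\title{Accessory parameters and the number of solutions\\ for the $SU(3)$ Toda system on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $SU(3)$ Toda system with integer singular sources on a flat torus, in the non-critical case.
Z.~Chen and C.-S.~Lin bounded the number of solutions by a B\'ezout number and expected this bound to be sharp.
We prove that it is attained at generic configurations, for every choice of the strengths of the sources.
For one source, we exclude multiple solutions of the accessory parameter equations using a Lagrangian property, an expansion at the cusp, and the absence of modular forms of weight two.
The transversality theorem of Mukhin, Tarasov, and Varchenko extends the count to several sources.
We also compute the Morse index of the generic solutions, and deduce that the Leray--Schauder degree equals the same number at every configuration.
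\end{abstract}

\tableofcontents

\section{Introduction}
The $SU(3)$ Toda system is the simplest non-abelian extension of the Liouville equation.
Its solutions describe holomorphic curves in the projective plane, and its singular sources sit at the ramification points of these curves.
Consider the flat torus $E_\tau=\C/(\Z+\tau\Z)$ with $\operatorname{Im}\tau>0$, and distinct points $\bs p=(p_1,\ldots,p_m)$ on it.
For non-negative integers $n_{i,k}$, the system reads
\begin{equation}\label{eqn::Toda}
\Delta u_i+\sum_{j=1}^2C_{ij}\ee^{u_j}=4\pi\sum_{k=1}^m n_{i,k}\delta_{p_k},\qquad\text{for }i\in\{1,2\},\qquad\text{where }
(C_{ij})=\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.
\end{equation}
Set $N_i=\sum_k n_{i,k}$. Throughout the article, we assume the non-critical condition
\begin{equation}\label{eqn::noncritical}
N_1\not\equiv N_2 \pmod 3 .
\end{equation}
Denote by $\Sol(\tau,\bs p)$ the set of solutions to~\eqref{eqn::Toda}.
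This set is not empty, by~\cite{BJMR}.
Z.~Chen and Lin~\cite{ChenLinToda} proved that, for every configuration $(\tau,\bs p)$,
\begin{equation}\label{eqn::upper}
\#\Sol(\tau,\bs p)\le\Bez:=\frac{1}{3\cdot 2^{m}}\prod_{k=1}^m(n_{1,k}+1)(n_{2,k}+1)(n_{1,k}+n_{2,k}+2).
\end{equation}
On the basis of examples, they expected this bound to be sharp. We show that it is.

After translating $p_1$ to the origin, a configuration determines the Weierstrass data $g_2,g_3$ and $\wp(p_k),\wp'(p_k)$ for $k\ge2$.
Such data form an irreducible variety $\mathcal C_m$.
We say that a property holds for \emph{generic} configurations if it holds on a non-empty Zariski open subset of $\mathcal C_m$.

\begin{theorem}\label{thm::count}
Fix $m\ge1$ and non-negative integers $n_{i,k}$ satisfying~\eqref{eqn::noncritical}. For generic $(\tau,\bs p)$, we have
\[
\#\Sol(\tau,\bs p)=\Bez .
\]
When $m=1$, this holds for all but finitely many $\tau$ modulo $SL_2(\Z)$.
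\end{theorem}

Our second result concerns the mean field form of the system.
Let $G$ be the Green function of $E_\tau$, and set
\[
K_i=\exp\Big(-4\pi\sum_k n_{i,k}G(\cdot-p_k)\Big),\qquad
\rho_1=\frac{4\pi}{3}(2N_1+N_2),\qquad \rho_2=\frac{4\pi}{3}(N_1+2N_2).
\]
Let $w_i$ be $u_i-\log K_i$ minus its mean value. Then~\eqref{eqn::Toda} is the Euler--Lagrange equation of
\begin{equation}\label{eqn::functional}
\mathcal J(w)=\frac12\sum_{i,j}C^{ij}\int\nabla w_i\cdot\nabla w_j-\sum_i\rho_i\log\int K_i\ee^{w_i},\qquad (C^{ij})=(C_{ij})^{-1},
\end{equation}
on pairs of $H^1$ functions with mean zero.
The gradient of $\mathcal J$ for the inner product $\sum C^{ij}\int\nabla w_i\cdot\nabla w_j$ is a compact perturbation of the identity.
Its degree on a large ball is the Leray--Schauder degree of~\eqref{eqn::Toda}.

\begin{theorem}\label{thm::degree}
Assume the same setup as in Theorem~\ref{thm::count}.
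For generic $(\tau,\bs p)$, every critical point of $\mathcal J$ is non-degenerate and has Morse index $2(N_1+N_2)-2$.
For every $(\tau,\bs p)$, the Leray--Schauder degree of~\eqref{eqn::Toda} equals $\Bez$.
\end{theorem}

For the scalar Liouville equation, the degree was computed by C.-C.~Chen and Lin~\cite{ChenLinDegree}, and the relation with Lam\'e-type equations on tori was developed by Chai, Lin, and Wang~\cite{CLW}.
For the Toda system, a priori estimates are proved in~\cite{LWYZ}.
To our knowledge, explicit degree formulas were available only when one of $\rho_1,\rho_2$ is small, at most $8\pi$; see~\cite{MalchiodiRuiz,LLWY}.
In Theorem~\ref{thm::degree}, both parameters can be arbitrarily large.
They are determined by the sources, however, and we do not compute the degree for general $(\rho_1,\rho_2)$.

Our approach comes from the work of M.~Chen and Wu~\cite{ChenWu} on the semi-classical BPZ system.
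They identify a nonlinear PDE with the equations that exclude logarithms in a linear ODE.
The real Schubert calculus of Mukhin, Tarasov, and Varchenko shows that these equations attain the B\'ezout bound, so that all solutions are simple.
Simplicity and a Poisson bracket identity then give exactness.
For a torus with one source, we know of no reality theorem that can start this argument, so we run it in the opposite direction.
We first prove the Lagrangian property behind exactness, allowing multiple solutions, and then use it to show that the solutions are simple.
Real Schubert calculus enters afterwards, when we pass from one source to several.

\subsection{Accessory parameters for one source}
Consider the operators
\begin{equation}\label{eqn::L}
L=\partial_z^3+U_2(z)\partial_z+U_3(z)
\end{equation}
with elliptic coefficients, whose only singular points are regular singular points at $p_1,\ldots,p_m$.
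At $p_k$, we require the gaps between consecutive exponents to be $n_{1,k}+1$ and $n_{2,k}+1$.
These operators depend on $3m$ accessory parameters.
The absence of logarithms imposes $3m$ polynomial equations on them, which we call the \emph{accessory equations}.
A solution is \emph{simple} if the Jacobian of these equations is invertible there.
Distinct solutions give distinct elements of $\Sol(\tau,\bs p)$; see Lemma~\ref{lem::Toda}.

Suppose $m=1$ and $p_1=0$, and denote the gaps by $a,b$. Then
\begin{equation}\label{eqn::L_one}
L=\partial_z^3-(\alpha\wp+h_2)\partial_z+\Big(\gamma-\frac\alpha2\Big)\wp'+h_1\wp+h_3,\qquad \alpha=\frac{a^2+ab+b^2}{3}-1,
\end{equation}
where $\gamma$ is a rational number determined by $a,b$, and $h_1,h_2,h_3$ are the accessory parameters.

\begin{proposition}\label{prop::one}
Fix positive integers $a\not\equiv b\pmod 3$.
For all but finitely many $\tau$ modulo $SL_2(\Z)$, the accessory equations for~\eqref{eqn::L_one} have exactly $ab(a+b)/6$ solutions, and all of them are simple.
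\end{proposition}

We prove Proposition~\ref{prop::one} in Section~\ref{sec::one}.
Counted with multiplicity, there are always $ab(a+b)/6$ solutions; see Lemma~\ref{lem::Bezout}.
The difficulty is to exclude a branch of solutions that stays multiple as $\tau$ varies.
\begin{itemize}
\item The Lagrangian property says that $h_2$ is constant in the infinitesimal directions of such a branch; see Lemma~\ref{lem::Lagrangian}.
\item As $q=\ee^{2\pi\ii\tau}\to0$, the first correction to $h_2$ is a quadratic polynomial in $h_1/(2\pi\ii)$ with real coefficients; see Lemma~\ref{lem::cusp}.
Thus a multiple branch is exactly double, and $h_1/(2\pi\ii)$ has a real limit along it.
\item The sum of $h_1^2$ over the multiple branches is a modular form of weight two, hence zero.
All the real limits must then vanish.
This forces the branch to be invariant under $z\mapsto-z$, and an invariant solution cannot be double.
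\end{itemize}

\subsection{Several sources and the Morse index}

\begin{proposition}\label{prop::several}
Assume the same setup as in Theorem~\ref{thm::count}.
For generic $(\tau,\bs p)$, the accessory equations have at least $\Bez$ simple solutions.
\end{proposition}

To prove Proposition~\ref{prop::several}, we let all the sources collide.
In the limit, a solution splits into a solution on the torus with one source and a solution of a Schubert problem on the sphere.
We reverse this degeneration, in the spirit of limit linear series~\cite{EisenbudHarris}.

\begin{proposition}\label{prop::index}
Assume the same setup as in Theorem~\ref{thm::count}, and fix any configuration.
The critical point of $\mathcal J$ associated with a simple solution of the accessory equations is non-degenerate, and its Morse index is $2(N_1+N_2)-2$.
\end{proposition}

The proof of Proposition~\ref{prop::index} splits a flat connection as one does for variations of Hodge structure~\cite{Zucker}.
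The resulting Hermitian form is indefinite here, and we compute its signature by Riemann--Roch.
For the scalar equation on the sphere, index formulas of this kind go back to Montiel and Ros~\cite{MontielRos}.

\paragraph*{Outline.}
Section~\ref{sec::pre} sets up the accessory equations and relates them to theta functions.
Propositions~\ref{prop::one}, \ref{prop::several}, and~\ref{prop::index} are proved in Sections~\ref{sec::one}, \ref{sec::several}, and~\ref{sec::index} respectively.
We deduce Theorems~\ref{thm::count} and~\ref{thm::degree} in Section~\ref{subsec::final}.

\section{Preliminaries}\label{sec::pre}
The passage between Toda systems, third-order ODEs, and holomorphic curves is standard; see~\cite{LinWeiYe,ChenLinToda}.
We need a version that keeps track of multiplicities.
In this section, $R=\C[s]/(s^\mu)$ with $\mu\ge1$.

\subsection{Third-order ODE and its singular points}
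For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\lambda_3\ge0)$, set
\[
(d_1,d_2,d_3)=(\lambda_3,\lambda_2+1,\lambda_1+2),\qquad e_i=d_i-\frac{|\lambda|}{3},\qquad a=d_2-d_1,\qquad b=d_3-d_2 .
\]
The irreducible $\mathfrak{gl}_3$-module $V_\lambda$ has dimension $ab(a+b)/2$, and $|\lambda|\equiv b-a\pmod3$.
We attach a partition $\lambda^{(k)}$ to each point $p_k$ and set $n=\sum_k|\lambda^{(k)}|$.
We always assume that $3\nmid n$.
The system~\eqref{eqn::Toda} corresponds to
\begin{equation}\label{eqn::lambda}
\lambda^{(k)}=(n_{1,k}+n_{2,k},\,n_{1,k},\,0),\qquad n=2N_1+N_2,\qquad \Bez=\frac13\prod_{k=1}^m\dim V_{\lambda^{(k)}} .
\end{equation}
Partitions with $\lambda_3>0$ will appear in Section~\ref{sec::several}.

\paragraph*{Accessory equations.}
Prescribing the exponents $e_1,e_2,e_3$ of~\eqref{eqn::L} at each point fixes the leading Laurent coefficients of $U_2$ and $U_3$.
This leaves $m$ parameters in $U_2$ and $2m$ parameters in $U_3$.
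At a singular point $p$, we look for solutions
\begin{equation}\label{eqn::Frobenius}
y_i=(z-p)^{e_i}\big(1+O(z-p)\big),\qquad\text{for }i\in\{1,2,3\}.
\end{equation}
The Frobenius recursion meets three obstructions:
$P_1$ at step $a$ for $y_1$, $P_2$ at step $b$ for $y_2$, and $P_3$ at step $a+b$ for $y_1$.
In defining $P_3$, we set the free coefficient at step $a$ to zero; another choice changes $P_3$ by a multiple of $P_2$.
The accessory equations are $P_1=P_2=P_3=0$ at every $p_k$.
For accessory parameters in $R$, they hold if and only if the series~\eqref{eqn::Frobenius} exist over $R$, and these series then converge.

The coefficients $U_2,U_3$ are linear combinations of $1$, $\wp(z-p_k)$, $\wp'(z-p_k)$, and $\zeta(z-p_k)-\zeta(z)+\zeta(p_k)$.
By the addition formulas, the accessory equations are therefore polynomial, with coefficients that are regular functions on $\mathcal C_m$.

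\paragraph*{Type of a triple.}
A triple $f$ of holomorphic germs at $p$, with values in $R$, has \emph{type $\lambda$ at $p$} if some $GL_3(R)$-transform of it has components $(z-p)^{d_i}(1+O(z-p))$.
Its Wronskian $W_f$ is then $(z-p)^{|\lambda|}$ times a unit.
Every triple close to one of type $\lambda$ has a unique transform with components
\begin{equation}\label{eqn::normal_basis}
(z-p)^{d_i}+\sum_{j\ge0,\ j\notin\{d_1,d_2,d_3\}}c_{ij}(z-p)^j .
\end{equation}
It has type $\lambda$ if and only if the $|\lambda|$ coefficients $c_{ij}$ with $j<d_i$ vanish.
The same holds for deformations over $R$.

\subsection{Theta-ODE correspondence}
Let $\vartheta$ be the odd Jacobi theta function. Lift the points $p_k$ to $\C$, and set $\vartheta_{\bs p}(z)=\prod_k\vartheta(z-p_k)^{|\lambda^{(k)}|}$. Then
\begin{equation}\label{eqn::theta}
\vartheta_{\bs p}(z+1)=(-1)^n\vartheta_{\bs p}(z),\qquad \vartheta_{\bs p}(z+\tau)=\chi^3\ee^{-2\pi\ii nz}\vartheta_{\bs p}(z),
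\end{equation}
where $\chi\ne0$ depends only on $\tau$, $n$, and $\sum_k|\lambda^{(k)}|p_k$.
Set
\[
\omega=\ee^{-2\pi\ii n/3}\neq1,\qquad M_1=(-1)^n\diag(1,\omega,\omega^2),\qquad M_2=\chi\Pi,
\]
where $\Pi$ sends each coordinate vector of $\C^3$ to the next one, cyclically.
Then $M_1M_2=\omega M_2M_1$, and these two matrices have no common proper invariant subspace.
Let $\Theta$ be the space of entire maps $f:\C\to\C^3$ such that
\begin{equation}\label{eqn::Theta}
f(z+1)=M_1f(z),\qquad f(z+\tau)=\ee^{-2\pi\ii nz/3}M_2f(z).
\end{equation}
For $f\in\Theta$, the Wronskian $W_f$ satisfies~\eqref{eqn::theta}.
The elements of $\Theta$ are the sections of a vector bundle of degree $n$ on $E_\tau$, so $\dim\Theta\ge n$ by Riemann--Roch.

\begin{lemma}\label{lem::correspondence}
Fix a configuration and partitions with $3\nmid n$.
Associate with $f$ the monic third-order operator that annihilates the components of $\vartheta_{\bs p}^{-1/3}f$.
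This gives a bijection from
\[
\{f\in\Theta\otimes R:\ f\text{ has type }\lambda^{(k)}\text{ at }p_k\text{ for every }k\}/R^\times
\]
onto the set of solutions of the accessory equations over $R$.
\end{lemma}
\begin{proof}
Suppose that $f$ has the prescribed types.
Then $W_f/\vartheta_{\bs p}$ is entire and elliptic, so it is a constant, and this constant is a unit.
Thus $y=\vartheta_{\bs p}^{-1/3}f$ has constant Wronskian, and its operator has the form~\eqref{eqn::L}.
The coefficients are elliptic by~\eqref{eqn::theta} and~\eqref{eqn::Theta}, and the solutions~\eqref{eqn::Frobenius} exist at each $p_k$.
Two maps $f$ with the same operator differ by a matrix commuting with $M_1$ and $M_2$, hence by a scalar.

Conversely, let $y$ be a fundamental system of a solution $L$ of the accessory equations.
By~\eqref{eqn::Frobenius}, the map $f=\vartheta_{\bs p}^{1/3}y$ is single-valued near every singular point. Hence it is entire, and it has the prescribed types.
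It satisfies~\eqref{eqn::Theta} with some matrices $\tilde M_1,\tilde M_2\in GL_3(R)$.
Computing $f(z+1+\tau)$ in two ways, and taking Wronskians, gives
\[
\tilde M_1\tilde M_2=\omega\tilde M_2\tilde M_1,\qquad \det\tilde M_1=(-1)^n,\qquad\det\tilde M_2=\chi^3 .
\]
The first relation implies $\tr\tilde M_j=\tr\tilde M_j^{-1}=0$. Thus $\tilde M_1^3=(-1)^n$ and $\tilde M_2^3=\chi^3$.
The three eigenspaces of $\tilde M_1$ are permuted cyclically by $\tilde M_2$, so each of them is free of rank one.
Let $v$ generate the eigenspace with eigenvalue $(-1)^n$.
In the basis $v,\chi^{-1}\tilde M_2v,\chi^{-2}\tilde M_2^2v$, the two matrices become $M_1$ and $M_2$.
\end{proof}

We record three consequences of Lemma~\ref{lem::correspondence} and its proof.
\begin{itemize}
\item A solution $f$ over $\C$ is simple if and only if the following holds: whenever $\dot f\in\Theta$ and $f+\eps\dot f$ has the prescribed types modulo $\eps^2$, we have $\dot f\in\C f$.
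\item The monodromy $M$ of $L$ along a horizontal cycle satisfies $\tr M=\tr M^{-1}=0$ in $R$.
\item If $L$ depends holomorphically on $\tau$, then $f$ can locally be chosen to depend holomorphically on $\tau$.
\end{itemize}

\begin{lemma}\label{lem::Toda}
Fix the partitions~\eqref{eqn::lambda}. Suppose that $f\in\Theta$ has the prescribed types. Then
\begin{equation}\label{eqn::u}
\ee^{u_1}=\frac{4|f\wedge f'|^2}{|f|^4},\qquad \ee^{u_2}=\frac{4|f|^2|W_f|^2}{|f\wedge f'|^4}
\end{equation}
defines a solution of~\eqref{eqn::Toda}. Distinct solutions of the accessory equations give distinct solutions of~\eqref{eqn::Toda}.
\end{lemma}
\begin{proof}
Since $M_1,M_2$ are scalar multiples of unitary matrices, $u_1$ and $u_2$ are doubly periodic.
Away from the sources, the Pl\"ucker formulas give
\[
\Delta\log|f|^2=\ee^{u_1},\qquad \Delta\log|f\wedge f'|^2=\ee^{u_2}.
\]
At $p_k$, the orders of vanishing of $f$, $f\wedge f'$, and $W_f$ are $0$, $n_{1,k}$, and $2n_{1,k}+n_{2,k}$.
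This proves~\eqref{eqn::Toda}.
The function $\ee^{-(2u_1+u_2)/3}$ is a constant multiple of $\sum_i|y_i|^2$, where $y=\vartheta_{\bs p}^{-1/3}f$.
A holomorphic differential operator annihilates this sum only if it annihilates each $y_i$. Thus $(u_1,u_2)$ determines $L$.
\end{proof}

\section{One singular source}\label{sec::one}
In this section, $m=1$, $p_1=0$, and $a\not\equiv b\pmod 3$. In particular, $\alpha\ne0$ and $e_1\notin\Z$.
Give $h_1,h_2,h_3,g_2,g_3$ the weights $1,2,3,4,6$.
By scaling $z$, the polynomials $P_1,P_2,P_3$ in these five variables are homogeneous of weights $a$, $b$, and $a+b$.

\subsection{The B\'ezout count}
We use Halphen's theorem~\cite{GUW}: if a monic linear ODE has rational coefficients bounded at infinity, and all its solutions are meromorphic, then it has a basis of solutions of the form $r(z)\ee^{kz}$ with $r$ rational.

\begin{lemma}\label{lem::Bezout}
The algebra $\C[g_2,g_3,h_1,h_2,h_3]/(P_1,P_2,P_3)$ is a free $\C[g_2,g_3]$-module of rank $ab(a+b)/6$.
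\end{lemma}
\begin{proof}
It suffices to show that $h_1=h_2=h_3=0$ is the only solution when $g_2=g_3=0$.
Indeed, $P_1,P_2,P_3,g_2,g_3$ is then a homogeneous regular sequence. This gives freeness, and the weighted B\'ezout theorem gives the rank.

When $g_2=g_3=0$, we have $\wp=z^{-2}$, and $z^{-e_1}y$ is entire for every solution $y$.
Halphen's theorem gives a basis $y_j=z^{e_1}r_j(z)\ee^{k_jz}$.
At infinity, $y_j$ behaves like $z^{\varrho_j}\ee^{k_jz}$ with $\varrho_j\notin\Z$.
Set $\varphi(k)=k^3-h_2k+h_3$.
The first two orders of $Ly_j=0$ give $\varphi(k_j)=0$ and $\varrho_j\varphi'(k_j)=0$.
Thus every $k_j$ is the multiple root of $\varphi$.
Since the Wronskian is constant, $k_1+k_2+k_3=0$.
Hence $k_j=0$ and $h_2=h_3=0$.
The leading term of $Ly_j$ is now a non-zero multiple of $h_1z^{\varrho_j-2}$, so $h_1=0$.
\end{proof}

\subsection{The Lagrangian property}
The next lemma says that $\ud h_2\wedge\ud\tau$ vanishes on the solution scheme.
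It plays the role of the Poisson bracket identity in~\cite{ChenWu}.
The proof is a form of the bilinear relations behind the symplectic nature of monodromy~\cite{Goldman,Kawai}.

\begin{lemma}\label{lem::Lagrangian}
Fix $\mu\ge2$. Suppose that $\bs h(s,\tau)\in(\C[s]/(s^\mu))^3$ depends holomorphically on $\tau$ in a disc and solves the accessory equations for every $\tau$. Then
\[
\partial_sh_2\equiv0\pmod{s^{\mu-1}}.
\]
\end{lemma}
\begin{proof}
Choose $f(z;s,\tau)$ as in Lemma~\ref{lem::correspondence}, and let $\Psi$ be the Wronskian matrix of $y=\vartheta^{-n/3}f$.
Then $\Psi'=A\Psi$, where $A$ is the companion matrix of $L$, and $\tr A^2=2(\alpha\wp+h_2)$.
The branches of $\Psi$ differ by cube roots of unity.
The translations by $1$ and $\tau$ multiply $\Psi$ on the right by matrices that do not depend on $(s,\tau)$: up to cube roots of unity, these are the transposes of $\diag(1,\omega,\omega^2)$ and $\Pi$.
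Consequently, $Y=(\partial_\tau\Psi)\Psi^{-1}$ is single-valued, and
\[
Y(z+1)=Y(z),\qquad Y(z+\tau)=Y(z)-A(z).
\]
We work modulo $s^{\mu-1}$ and integrate
\[
F=\tr(Y\partial_sA)=\tr\big(\Psi^{-1}\partial_\tau\Psi\cdot(\Psi^{-1}\partial_s\Psi)'\big)
\]
around a period parallelogram centered at $0$.
\begin{itemize}
\item On the one hand, $F(z+1)=F(z)$ and $F(z)-F(z+\tau)=\tr(A\partial_sA)=\partial_sh_2$. Thus the integral equals $\partial_sh_2$.
\item On the other hand, the solutions~\eqref{eqn::Frobenius} give a factorization near $0$:
\[
\Psi=z^{-\diag(0,1,2)}\,\Gamma(z)\,z^{\mathsf E}\,T,\qquad \mathsf E=\diag(e_1,e_2,e_3).
\]
Here $T$ does not depend on $z$, the matrix $\Gamma$ is holomorphic, and $\Gamma(0)$ is invertible and does not depend on $(s,\tau)$.
Thus $\Gamma_s:=\Gamma^{-1}\partial_s\Gamma$ and $\Gamma_\tau:=\Gamma^{-1}\partial_\tau\Gamma$ vanish at $z=0$. Substitution gives
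\[
F=\tr\Big(\Gamma_\tau\big(\Gamma_s'+z^{-1}[\Gamma_s,\mathsf E]\big)\Big)+\Big(\tr\big((\partial_\tau T)T^{-1}z^{-\mathsf E}\,\Gamma_s\,z^{\mathsf E}\big)\Big)' .
\]
The first term is holomorphic. The second is the derivative of a single-valued function, because $e_i-e_j\in\Z$. Thus $\Res_{z=0}F=0$.
\end{itemize}
The residue theorem completes the proof.
\end{proof}

\subsection{Expansion at the cusp}
Set $q=\ee^{2\pi\ii\tau}$, $x=\ee^{2\pi\ii z}$, and $\partial=x\partial_x$. For $|q|<|x|<1$, we have
\[
\frac{\wp(z)}{(2\pi\ii)^2}=\frac{E_2(q)}{12}+\mathcal P,\qquad
\mathcal P=\sum_{j\ge1}\frac{j\,(x^j+q^jx^{-j})}{1-q^j},
\]
where $E_2=1-24q-\cdots$ is the Eisenstein series. Introduce the coordinates
\[
\eta_1=\frac{h_1}{2\pi\ii},\qquad \eta_2=\frac{h_2}{(2\pi\ii)^2}+\frac{\alpha E_2}{12},\qquad \eta_3=\frac{h_3}{(2\pi\ii)^3}+\frac{\eta_1E_2}{12}.
\]
Then
\begin{equation}\label{eqn::L_q}
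(2\pi\ii)^{-3}L=\partial^3-(\alpha\mathcal P+\eta_2)\partial+\Big(\gamma-\frac\alpha2\Big)(\partial\mathcal P)+\eta_1\mathcal P+\eta_3 .
\end{equation}
The monodromy $M$ of~\eqref{eqn::L_q} along $|x|=1/2$ has determinant one. It is holomorphic in $(\bs\eta,q)$ for small $q$, including $q=0$.
Let $\Sigma$ be the locus $\tr M=\tr M^{-1}=0$.
For $q\ne0$, these two equations hold in the local ring of every solution of the accessory equations.

\begin{lemma}\label{lem::cusp}
Suppose that the point $\bs\eta=(\beta_1,\beta_2,\beta_3)$, $q=0$ belongs to $\Sigma$.
Then $\beta_2,\beta_3$ are rational and $\beta_2\ne1$.
Near this point, $\Sigma$ is the smooth graph $\eta_2=F_2(\eta_1,q)$, $\eta_3=F_3(\eta_1,q)$ of two holomorphic functions, and
\begin{equation}\label{eqn::expansion}
F_2(\eta_1,q)=\beta_2+q\,\frac{\kappa_1(\eta_1^2+\alpha^2\kappa_2-\gamma^2)+2\alpha\beta_3\eta_1}{3(\beta_3^2-\kappa_1^2\kappa_2)}+O(q^2),
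\end{equation}
where $\kappa_1=\frac23(1-\beta_2)$ and $\kappa_2=\frac13(\beta_2-\frac14)$. The denominator does not vanish.
\end{lemma}
\begin{proof}
At $q=0$, the point $x=0$ is a regular singular point. Its exponents are the roots $\theta_1,\theta_2,\theta_3$ of
\[
I(k)=k^3-\beta_2k+\beta_3 .
\]
The characteristic polynomial of $M$ is $t^3-1$.
Thus the numbers $3\theta_i$ are integers, distinct modulo $3$.
In particular, $\beta_2,\beta_3$ are rational, and $9\beta_2=\frac12\sum_i(3\theta_i)^2\equiv1\pmod3$, so $\beta_2\ne1$.
Since the numbers $\ee^{2\pi\ii\theta_i}$ are distinct, the map $(\eta_2,\eta_3)\mapsto(\tr M,\tr M^{-1})$ is locally invertible at $q=0$, and there it does not depend on $\eta_1$.
The implicit function theorem gives $F_2$ and $F_3$, with $F_j(\eta_1,0)=\beta_j$.
\medbreak
Next, we compute the term of order $q$. Write $q=\sigma^2$ and $x=\sigma w$. Then
\[
\mathcal P=\sigma(w+w^{-1})+2\sigma^2(w^2+w^{-2})+O(\sigma^3).
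\]
The term of order $\sigma$ in~\eqref{eqn::L_q} sends $w^k$ to $r_+(k)w^{k+1}+r_-(k)w^{k-1}$, where
\[
r_\pm(k)=\eta_1-\alpha\big(k\pm\tfrac12\big)\pm\gamma .
\]
On $\Sigma$, the eigenvalues $\ee^{2\pi\ii\theta_i}$ of $M$ are constant and simple.
For each $\theta=\theta_i$, there is therefore a solution $w^\theta\sum_jc_jw^j$ with $c_0=1$ that depends holomorphically on $\sigma$ and equals $w^\theta$ at $\sigma=0$.
The coefficients of $w^{\theta\pm1}$ in the equation give $c_{\pm1}=-\sigma r_\pm(\theta)/I(\theta\pm1)+O(\sigma^2)$.
The coefficient of $w^\theta$ then gives
\[
\theta^3-\eta_2\theta+\eta_3=q\left(\frac{\varpi(\theta+\frac12)}{I(\theta+1)}+\frac{\varpi(\theta-\frac12)}{I(\theta-1)}\right)+O(\sigma^3),\qquad \varpi(u):=(\eta_1-\alpha u)^2-\gamma^2 .
\]
The left-hand side is holomorphic in $q$, so the error is $O(q^2)$.

Multiply this identity by $\theta_i/I'(\theta_i)$ and sum over $i$.
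By Lagrange interpolation, the left-hand side becomes $\beta_2-\eta_2$.
Set $I_\pm(u)=I(u\pm\frac12)$ and $H=\varpi/(I_-I_+)$. The polynomials $I_-$ and $I_+$ have no common root.
The coefficient of $q$ on the right-hand side is
\[
\sum_{I_-=0}\Res\big(u-\tfrac12\big)H+\sum_{I_+=0}\Res\big(u+\tfrac12\big)H=-\sum_{I_-=0}\Res H,
\]
because the residues of $(u+\frac12)H$ sum to zero.
We have
\[
I_+-I_-=3(u^2-\kappa_2),\qquad I_-\equiv\kappa_1u+\beta_3\pmod{u^2-\kappa_2}.
\]
Since $I_-$ and $I_+$ are coprime, $\beta_3^2-\kappa_1^2\kappa_2\ne0$. Using the residue theorem once more, we obtain
\[
\sum_{I_-=0}\Res H=\sum_{I_-=0}\Res\frac{\varpi}{3(u^2-\kappa_2)I_-}
=-\sum_{u^2=\kappa_2}\Res\frac{\varpi(u)(\beta_3-\kappa_1u)}{3(\beta_3^2-\kappa_1^2\kappa_2)(u^2-\kappa_2)} .
\]
Finally, $\varpi\equiv\eta_1^2+\alpha^2\kappa_2-\gamma^2-2\alpha\eta_1u$ modulo $u^2-\kappa_2$. Evaluating the last sum gives~\eqref{eqn::expansion}.
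\end{proof}

\begin{example}
Take $(a,b)=(1,3)$, so that $\alpha=10/3$ and $\gamma=35/27$.
The accessory equations reduce to $h_1=h_3=0$ and $3h_2^2=g_2$.
The two solutions have $\eta_2=\frac49+\frac{40}{3}q+\cdots$ and $\eta_2=\frac19-\frac{80}{3}q+\cdots$, in agreement with~\eqref{eqn::expansion}.
They merge when $g_2=0$, so exceptional tori do occur in Proposition~\ref{prop::one}.
\end{example}

\subsection{Proof of Proposition~\ref{prop::one}}
\begin{proof}[Proof of Proposition~\ref{prop::one}]
By Lemma~\ref{lem::Bezout}, the solutions form a finite flat family over the $(g_2,g_3)$-plane.
Outside a weighted homogeneous curve, the number of solutions and their multiplicities are constant.
This curve excludes only finitely many $\tau$ modulo $SL_2(\Z)$.
It remains to show that the generic multiplicities are all equal to one.

Suppose that they are not.
As $q\to0$, the invariants $g_2,g_3$ converge, and the solutions stay bounded.
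For small $q\ne0$, they are thus given by convergent Puiseux series $\bs\eta(q)$, each of constant multiplicity.
\medbreak
First, consider a branch of multiplicity $\mu\ge2$, with limit $(\beta_1,\beta_2,\beta_3)$.
By Lemma~\ref{lem::cusp}, the local ring of the solution $\bs\eta(q)$ is a quotient of the local ring of a smooth curve with coordinate $\eta_1$.
Hence it equals $\C[s]/(s^\mu)$ with $s=\eta_1-\eta_1(q)$, and
\[
\big(\eta_1(q)+s,\ F_2(\eta_1(q)+s,q),\ F_3(\eta_1(q)+s,q)\big)
\]
solves the accessory equations modulo $s^\mu$. Lemma~\ref{lem::Lagrangian} gives
\begin{equation}\label{eqn::critical}
\partial_{\eta_1}^jF_2(\eta_1(q),q)=0,\qquad\text{for }1\le j\le\mu-1 .
\end{equation}
Divide by $q$ and let $q\to0$. Since $\kappa_1\ne0$, the expansion~\eqref{eqn::expansion} shows that
\begin{equation}\label{eqn::vertex}
\mu=2\qquad\text{and}\qquad\beta_1=-\frac{\alpha\beta_3}{\kappa_1}\in\R .
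\end{equation}
Moreover, $q^{-1}\partial_{\eta_1}F_2(\cdot,q)$ has a unique zero near $\beta_1$ for small $q$.
By~\eqref{eqn::critical}, there is at most one multiple branch with a given limit.
\medbreak
Next, we sum $h_1^2$ over all the multiple solutions.
This sum is a rational function of $(g_2,g_3)$, and it is integral over $\C[g_2,g_3]$ by Lemma~\ref{lem::Bezout}.
It is therefore a polynomial in $g_2,g_3$.
It is also homogeneous of weight two, so it vanishes.
Letting $q\to0$ gives $\sum\beta_1^2=0$, where the sum runs over the multiple branches.
Since $\alpha\neq0$, it follows from~\eqref{eqn::vertex} that $\beta_1=\beta_3=0$ on each of them.
\medbreak
Finally, consider the involution $\iota(h_1,h_2,h_3)=(-h_1,h_2,-h_3)$, which acts on $\bs\eta$ in the same way.
By homogeneity, it preserves the accessory equations.
It sends a multiple branch to a multiple branch with the same limit $(0,\beta_2,0)$, and so it fixes that branch.
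Thus $\eta_1(q)=0$, and $\iota$ acts on the local ring $\C[s]/(s^2)$ by $s\mapsto-s$.

At an isolated zero of a square system, the Jacobian determinant is a non-zero element of the socle of the local ring~\cite[Chapter~5]{GH}.
Hence $\det(\partial P_i/\partial h_j)$ equals $cs$ with $c\ne0$, and it changes sign under $\iota$.
But its weight is $2(a+b)-6$, which is even. This is a contradiction.
\end{proof}

\section{Several singular sources}\label{sec::several}
The goal of this section is to prove Proposition~\ref{prop::several}.
Fix the partitions~\eqref{eqn::lambda}.
For a partition $\nu$ of $n$ with at most three parts, let $\mult_\nu$ be the multiplicity of $V_\nu$ in $\bigotimes_kV_{\lambda^{(k)}}$.
Below, $d_1,d_2,d_3$ denote the numbers attached to $\nu$.

\subsection{Real Schubert calculus}
The three-dimensional spaces of polynomials with degrees $d_1,d_2,d_3$ form a Schubert cell $\Omega_\nu\simeq\C^n$.
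Each of them has a unique basis
\begin{equation}\label{eqn::cell}
z^{d_i}+\sum_{j<d_i,\ j\notin\{d_1,d_2,d_3\}}\xi_{ij}z^j,\qquad i\in\{1,2,3\},
\end{equation}
and we use $\xi=(\xi_{ij})$ as coordinates.
The following is~\cite[Corollary~6.3]{MTV} in our notation.

\begin{lemma}[Mukhin--Tarasov--Varchenko]\label{lem::MTV}
Fix distinct real numbers $x_1,\ldots,x_m$.
Exactly $\mult_\nu$ points of $\Omega_\nu$ have type $\lambda^{(k)}$ at $x_k$ for every $k$.
The intersection is transversal: at each of these points, the $n$ equations given by~\eqref{eqn::normal_basis} have invertible Jacobian with respect to $\xi$.
\end{lemma}

\subsection{Proof of Proposition~\ref{prop::several}}
Choose $\tau$ such that Proposition~\ref{prop::one} applies to every partition $\nu$ of $n$ with at most three parts.
Choose distinct real numbers $x_k$ with $\sum_k|\lambda^{(k)}|x_k=0$.
The space $\Theta$ is then the same for all the configurations $\bs p=r\bs x$ with small $r\ne0$, and for a single source $\nu$ at the origin.
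By Proposition~\ref{prop::one} and Lemma~\ref{lem::correspondence}, there are exactly $\frac13\dim V_\nu$ points $[f]\in\PP\Theta$ of type $\nu$ at $0$, and all of them are simple.

\begin{lemma}\label{lem::coordinates}
Fix such a point $[f]$.
For $([g],t)\in\PP\Theta\times\C$ near $([f],0)$, let $c_{ij}$ be the coefficients~\eqref{eqn::normal_basis} of $g(z+t)$ at $z=0$.
Then the $n$ coefficients $c_{ij}$ with $j<d_i$ are local coordinates on $\PP\Theta\times\C$.
\end{lemma}
\begin{proof}
Since $\dim\Theta\ge n$, it suffices to show that the differential of these $n$ functions is injective.
Suppose that $(\dot f,\dot t)$ lies in its kernel.
Then $f+\eps\dot f$ has type $\nu$ at $\eps\dot t$ modulo $\eps^2$, so its Wronskian is $(z-\eps\dot t)^n$ times a unit near $0$.
Write $W_{f+\eps\dot f}/W_f=1+\eps\varphi$.
The function $\varphi$ is elliptic, and its only possible pole is a simple pole at $0$ with residue $-n\dot t$.
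Hence $\dot t=0$. Since $f$ is simple, $\dot f\in\C f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop::several}]
Fix $\nu$, a point $[f]$ as above, and a point $\xi^0\in\Omega_\nu$ from Lemma~\ref{lem::MTV}.
For $\xi$ near $\xi^0$ and small $r$, Lemma~\ref{lem::coordinates} defines $([g],t)$ through the conditions
\[
c_{ij}=r^{d_i-j}\xi_{ij},\qquad\text{for }j<d_i .
\]
For $r\ne0$, the components of $g(rz+t)$ span the same space as
\[
z^{d_i}+\sum_{j<d_i}\xi_{ij}z^j+\sum_{j>d_i}r^{j-d_i}c_{ij}z^j,\qquad i\in\{1,2,3\},
\]
where $j\notin\{d_1,d_2,d_3\}$ in both sums.
These functions are holomorphic in $(r,\xi)$, and they reduce to~\eqref{eqn::cell} at $r=0$.
By Lemma~\ref{lem::MTV} and the implicit function theorem, there is $\xi(r)\to\xi^0$ for which they have type $\lambda^{(k)}$ at $x_k$ for every $k$.

The corresponding $g$ has type $\lambda^{(k)}$ at $t+rx_k$. This accounts for all the $n$ zeros of $W_g$.
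By~\eqref{eqn::theta}, the sum $nt$ of these zeros belongs to the lattice, so $t=0$ for small $r$.
Thus $[g]$ solves the accessory equations for $\bs p=r\bs x$.
This solution is simple, because $\xi$ is a coordinate system on $\PP\Theta\times\C$ for $r\ne0$ and the Jacobian with respect to $\xi$ remains invertible.

As $r\to0$, we have $[g]\to[f]$ and $\xi(r)\to\xi^0$.
Hence distinct triples $(\nu,[f],\xi^0)$ give distinct solutions for small $r$. Their number is
\[
\sum_\nu\mult_\nu\cdot\frac13\dim V_\nu=\frac13\prod_{k=1}^m\dim V_{\lambda^{(k)}}=\Bez .
\]
\medbreak
It remains to pass from this configuration to generic ones.
The accessory equations form a square algebraic system over $\mathcal C_m$, so the locus of simple solutions is \'etale over $\mathcal C_m$.
The same is true of the variety of $\Bez$-tuples of distinct simple solutions over a common configuration.
The image of this variety in $\mathcal C_m$ is therefore Zariski open, and we have just shown that it is not empty.
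\end{proof}

\section{Morse index and degree}\label{sec::index}
Fix the partitions~\eqref{eqn::lambda} and a simple solution $f\in\Theta$. Let $(u_1,u_2)$ be given by~\eqref{eqn::u}.

\subsection{The graded flat bundle}
Conjugation by $M_1,M_2$ turns the traceless $3\times3$ matrices into a flat Hermitian bundle $\g$ on $E_\tau$.
It has no non-zero flat sections.
By Poincar\'e duality, and since the Euler characteristic of the torus is zero, every closed $\g$-valued one-form is exact.

The osculating flag $\langle f\rangle\subset\langle f,f'\rangle\subset\C^3$ extends holomorphically across the sources.
It defines an orthogonal splitting $\C^3=\ell_1\oplus\ell_2\oplus\ell_3$.
Let $\g_j\subset\g$ consist of the matrices that send each $\ell_i$ into $\ell_{i+j}$, for $|j|\le2$.
The trivial connection decomposes as
\[
\ud=\partial+\bar\partial+\phi\,\ud z-\phi^*\ud\bar z,
\]
where $\partial+\bar\partial$ preserves the splitting and $\phi=\phi_1+\phi_2$ with $\phi_i:\ell_i\to\ell_{i+1}$.
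The section $\phi_i$ is holomorphic, and $|\phi_i|^2=\ee^{u_i}/4$. It has $N_i$ zeros, so
\begin{equation}\label{eqn::degrees}
\deg\g_1=\deg\g_2=N_1+N_2 .
\end{equation}
On sections of $\g$, we have $\ud=D'+D''$, where $D'=\partial-\ad\phi^*\,\ud\bar z$ and $D''=\bar\partial+\ad\phi\,\ud z$.
Let $\mathcal V_j$ be the space of $L^2$ one-forms $\psi=\psi_z\ud z+\psi_{\bar z}\ud\bar z$ with $\psi_z\in\g_{j+1}$ and $\psi_{\bar z}\in\g_j$.
Let $\mathcal H_j$ be the space of $H^1$ sections of $\g_j$. Then
\[
D'':\mathcal H_j\to\mathcal V_j,\qquad D':\mathcal H_{j+1}\to\mathcal V_j .
\]
The operator $D'$ is injective on $\mathcal H_1$ and $\mathcal H_2$, because $\ad\phi^*$ is injective on $\g_1$ and $\g_2$ away from the sources.

Consider the indefinite Hermitian form
\[
\langle\psi,\psi\rangle=\|\psi_{\bar z}\|^2-\|\psi_z\|^2 .
\]
The spaces $\mathcal V_j$ are mutually orthogonal for this form.
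By Stokes' theorem, a one-form is closed if and only if it is orthogonal to all exact forms.
Applying this to exact forms gives
\begin{equation}\label{eqn::Q}
D''\mathcal H_j\perp D'\mathcal H_{j+1},\qquad
Q_j(\xi):=\langle D''\xi,D''\xi\rangle=-\langle D'\xi,D'\xi\rangle\quad\text{for }\xi\in\mathcal H_j .
\end{equation}
Explicitly, $Q_j(\xi)=\|\bar\partial\xi\|^2-\|[\phi,\xi]\|^2$. This is the form of a self-adjoint elliptic operator.
Write $\mathcal H_j=\mathcal H_j^-\oplus\mathcal H_j^0\oplus\mathcal H_j^+$ for its spectral decomposition, and set $\ind Q_j=\dim\mathcal H_j^-$.
By~\eqref{eqn::Q}, we have $\xi\in\mathcal H_j^0$ if and only if $D''\xi$ is closed.

For real $\xi=\diag(\xi_1,\xi_2,\xi_3)\in\mathcal H_0$, set $v=(\xi_1-\xi_2,\xi_2-\xi_3)$. Then
\[
4Q_0(\xi)=\sum_{i,j}C^{ij}\int\nabla v_i\cdot\nabla v_j-\sum_i\int\ee^{u_i}v_i^2,
\]
and $Q_0$ is the Hermitian extension of this real form.
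It is negative definite on the two-dimensional space of constants.
Its restriction to the $Q_0$-orthogonal complement of the constants is the Hessian of $\mathcal J$, up to the factor $4$.
Proposition~\ref{prop::index} therefore amounts to
\begin{equation}\label{eqn::goal}
\mathcal H_0^0=0\qquad\text{and}\qquad\ind Q_0=2(N_1+N_2).
\end{equation}

\subsection{Proof of Proposition~\ref{prop::index}}
\begin{lemma}\label{lem::kernel}
We have $\mathcal H_0^0=0$ and $D''\mathcal H_1^0\subset D'\mathcal H_2$.
\end{lemma}
\begin{proof}
Let $\xi\in\mathcal H_0^0$ be real.
Then $D'\xi=\ud\xi-D''\xi$ is closed, so $D'\xi=\ud Z$ for a smooth section $Z$ of $\g$.
We have $\partial_{\bar z}Z\in\g_{-1}$ and $\partial_zZ\in\g_0$.
Since $\g_{-1}$ annihilates $f$, the map $Zf$ is holomorphic, and it belongs to $\Theta$.
Set $g=(1+\eps Z)f$ with $\eps^2=0$.
Since $\g_0$ preserves the osculating flag and $\tr Z=0$, we obtain
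\begin{equation}\label{eqn::deformation}
g\wedge g'=(1+\eps Z)f\wedge(1+\eps Z)f',\qquad W_g=W_f .
\end{equation}

We claim that $g$ has type $\lambda^{(k)}$ at $p_k$.
After a change of basis, write $g=g_1\cdot(1,\varphi_2,\varphi_3)$ near $p_k$, where $g_1$ is a unit and $\varphi_2,\varphi_3$ vanish at $p_k$.
By the first identity in~\eqref{eqn::deformation}, we may arrange that $\varphi_2'$ is $(z-p_k)^{n_{1,k}}$ times a unit and that $\varphi_3'/\varphi_2'$ is holomorphic and vanishes at $p_k$.
Since $W_g=g_1^3(\varphi_2')^2(\varphi_3'/\varphi_2')'$, the second identity shows that $(\varphi_3'/\varphi_2')'$ is $(z-p_k)^{n_{2,k}}$ times a unit.
This proves the claim.

Since $f$ is simple, $Zf$ is a constant multiple of $f$, and $W_g=W_f$ forces $Zf=0$.
Now~\eqref{eqn::deformation} gives $f\wedge Zf'=0$. As $Z$ is traceless, it takes values in $\g_{-1}\oplus\g_{-2}$.
Taking adjoints in $\ud Z=D'\xi$ gives $\ud Z^*=D''\xi$.
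Thus $Z+Z^*-\xi$ is flat, and hence zero. Its component in $\g_0$ is $-\xi$, so $\xi=0$.
\medbreak
Next, let $\xi\in\mathcal H_1^0$. Write $D''\xi=\ud Z$, where $Z=\sum_jZ_j$ with $Z_j\in\mathcal H_j$.
The component in $\mathcal V_0$ gives $D''Z_0=-D'Z_1$.
By~\eqref{eqn::Q}, this implies $Z_0\in\mathcal H_0^0=0$. Hence $Z_1=0$, by the injectivity of $D'$.
The component in $\mathcal V_1$ now gives $D''\xi=D'Z_2$.
\end{proof}

\begin{lemma}\label{lem::recursion}
For $j\in\{0,1\}$, we have $\ind Q_j=\ind Q_{j+1}+\deg\g_{j+1}$.
\end{lemma}
\begin{proof}
Consider the map
\[
\mathcal T:\mathcal H_j^-\oplus\big(\mathcal H_{j+1}^0\oplus\mathcal H_{j+1}^+\big)\longrightarrow L^2(\g_{j+1}),\qquad
(\xi,\xi')\longmapsto(D''\xi+D'\xi')_z=[\phi,\xi]+\partial_z\xi' .
\]
By Riemann--Roch on the torus, $\partial:\mathcal H_{j+1}\to L^2(\g_{j+1})$ has index $-\deg\g_{j+1}$.
Thus $\mathcal T$ is Fredholm of index $\ind Q_j-\ind Q_{j+1}-\deg\g_{j+1}$. It suffices to show that $\mathcal T$ is bijective.
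\begin{itemize}
\item Suppose that $\mathcal T(\xi,\xi')=0$, and set $\psi=D''\xi+D'\xi'$. By~\eqref{eqn::Q},
\[
\|\psi_{\bar z}\|^2=\langle\psi,\psi\rangle=Q_j(\xi)-Q_{j+1}(\xi')\le0 .
\]
Hence $\psi=0$ and $\xi=0$. Then $D'\xi'=0$, so $\xi'=0$.
\item Suppose that $\psi_z$ is orthogonal to the range of $\mathcal T$, and set $\psi=\psi_z\ud z\in\mathcal V_j$.
Then $\psi$ is orthogonal to $D''\mathcal H_j^-$ and to $D'(\mathcal H_{j+1}^0\oplus\mathcal H_{j+1}^+)$.
The form $Q_j\oplus(-Q_{j+1})$ is coercive on $\mathcal H_j^+\oplus\mathcal H_{j+1}^-$.
We may therefore write $\psi=\psi_0+\psi_1$, where $\psi_1$ belongs to $D''\mathcal H_j^++D'\mathcal H_{j+1}^-$ and $\psi_0$ is orthogonal to this space.

By~\eqref{eqn::Q}, the form $\psi_0$ is orthogonal to $D'\mathcal H_{j+1}$ and to $D''(\mathcal H_j^-\oplus\mathcal H_j^+)$.
By Lemma~\ref{lem::kernel}, it is orthogonal to $D''\mathcal H_j^0$ as well.
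Thus $\psi_0$ is closed, hence exact, and so $\langle\psi_0,\psi_0\rangle=0$. It follows that
\[
-\|\psi_z\|^2=\langle\psi,\psi\rangle=\langle\psi_1,\psi_1\rangle\ge0 .
\]
Hence $\psi_z=0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop::index}]
Since $[\phi,\g_2]=0$, we have $\ind Q_2=0$.
Lemmas~\ref{lem::kernel} and~\ref{lem::recursion}, together with~\eqref{eqn::degrees}, give~\eqref{eqn::goal}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm::count} and~\ref{thm::degree}}\label{subsec::final}
\begin{proof}[Proof of Theorem~\ref{thm::count}]
For generic configurations, Proposition~\ref{prop::several} and Lemma~\ref{lem::Toda} give $\Bez$ distinct solutions of~\eqref{eqn::Toda}.
By~\eqref{eqn::upper}, there are no others.
When $m=1$, we use Proposition~\ref{prop::one} in place of Proposition~\ref{prop::several}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::degree}]
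For generic configurations, the preceding proof shows that every solution comes from a simple solution of the accessory equations.
Proposition~\ref{prop::index} gives non-degeneracy and the Morse index.
This index is even, so each solution contributes $+1$, and the degree equals $\Bez$.
\medbreak
Now fix an arbitrary configuration.
Choose a path $(\tau_t,\bs p_t)$, $t\in[0,1]$, which starts there and is generic for $t>0$, and identify the tori by real linear maps.
By homotopy invariance, it suffices to bound the solutions $w$ uniformly along the path.
At $t=0$, there are finitely many of them, by~\eqref{eqn::upper}.

For $t>0$, every solution has the form~\eqref{eqn::u}.
Take a sequence of such solutions, with $t_j\to t$ and maps $f_j$.
Normalize $f_j$ to have maximum norm one on a fixed large disc.
By~\eqref{eqn::Theta} and Montel's theorem, a subsequence converges locally uniformly to a non-zero element $f$ of the space $\Theta$ at time $t$.
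The span of the values of $f$ is invariant under $M_1$ and $M_2$, so it is $\C^3$.
Thus $W_f$ is a non-zero multiple of $\vartheta_{\bs p}$.
The three vanishing orders at $p_k$ can only increase in the limit, and their sum is fixed by $W_f$.
Hence $f$ has type $\lambda^{(k)}$ at every $p_k$.

It follows that neither $f$ nor $f\wedge f'/\prod_k\vartheta(z-p_k)^{n_{1,k}}$ has a zero.
By~\eqref{eqn::u}, the functions $u_i-\log K_i$ converge smoothly along the subsequence.
This gives the uniform bound and completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BJMR} L.~Battaglia, A.~Jevnikar, A.~Malchiodi, and D.~Ruiz. A general existence result for the Toda system on compact surfaces. \emph{Adv. Math.} 285 (2015).
\bibitem{CLW} C.-L.~Chai, C.-S.~Lin, and C.-L.~Wang. Mean field equations, hyperelliptic curves and modular forms: I. \emph{Camb. J. Math.} 3 (2015).
\bibitem{ChenLinDegree} C.-C.~Chen and C.-S.~Lin. Mean field equation of Liouville type with singular data: topological degree. \emph{Comm. Pure Appl. Math.} 68 (2015).
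\bibitem{ChenWu} M.~Chen and H.~Wu. Quasi-exponentials and semi-classical limits for the chordal BPZ system. arXiv:2609.38192 (2026).
\bibitem{ChenLinToda} Z.~Chen and C.-S.~Lin. On number and evenness of solutions of the $SU(3)$ Toda system on flat tori with non-critical parameters. \emph{J. Differential Geom.} 125 (2023).
\bibitem{EisenbudHarris} D.~Eisenbud and J.~Harris. Limit linear series: basic theory. \emph{Invent. Math.} 85 (1986).
\bibitem{GUW} F.~Gesztesy, K.~Unterkofler, and R.~Weikard. On a theorem of Halphen and its application to integrable systems. \emph{J. Math. Anal. Appl.} 251 (2000).
\bibitem{Goldman} W.~M.~Goldman. The symplectic nature of fundamental groups of surfaces. \emph{Adv. Math.} 54 (1984).
\bibitem{GH} P.~Griffiths and J.~Harris. \emph{Principles of Algebraic Geometry}. Wiley, 1978.
\bibitem{Kawai} S.~Kawai. The symplectic nature of the space of projective connections on Riemann surfaces. \emph{Math. Ann.} 305 (1996).
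\bibitem{LLWY} Y.~Lee, C.-S.~Lin, J.~Wei, and W.~Yang. Degree counting and shadow system for Toda system of rank two: one bubbling. \emph{J. Differential Equations} 264 (2018).
\bibitem{LWYZ} C.-S.~Lin, J.~Wei, W.~Yang, and L.~Zhang. On rank-2 Toda systems with arbitrary singularities: local mass and new estimates. \emph{Anal. PDE} 11 (2018).
\bibitem{LinWeiYe} C.-S.~Lin, J.~Wei, and D.~Ye. Classification and nondegeneracy of $SU(n+1)$ Toda system with singular sources. \emph{Invent. Math.} 190 (2012).
\bibitem{MalchiodiRuiz} A.~Malchiodi and D.~Ruiz. On the Leray--Schauder degree of the Toda system on compact surfaces. \emph{Proc. Amer. Math. Soc.} 143 (2015).
\bibitem{MontielRos} S.~Montiel and A.~Ros. Schr\"odinger operators associated to a holomorphic map. In \emph{Global Differential Geometry and Global Analysis}, Lecture Notes in Math. 1481, Springer, 1991.
\bibitem{MTV} E.~Mukhin, V.~Tarasov, and A.~Varchenko. Schubert calculus and representations of the general linear group. \emph{J. Amer. Math. Soc.} 22 (2009).
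\bibitem{Zucker} S.~Zucker. Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric. \emph{Ann. of Math.} 109 (1979).
\end{thebibliography}

\end{document}
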